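\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,a4wide,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Surface diffusion with elasticity in any dimension]{The surface diffusion flow with elasticity in any dimension: rough initial sets and degenerate equilibria}
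\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, the anisotropic surface diffusion equation with elasticity has a unique smooth solution starting from any set whose boundary is locally a Lipschitz graph with small constant, in particular from any set of class $C^1$. Strictly stable stationary sets attract nearby data of this kind exponentially fast. For analytic anisotropies, a stationary set is Lyapunov stable if and only if it is a local minimizer, and every solution that does not degenerate converges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stressed solid can lower its elastic energy by rearranging its free surface, at the price of creating surface energy. This competition governs the shape of voids in elastic bodies and the roughening of epitaxial films. A standard model for a void $F$ in a body $\Om\subset\R^n$ (see \cite{SMV}) is based on the energy
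\beq\label{energy}
J(F):=\int_{\pa F}\vphi(\nu_F)\,d\mathcal H^{n-1}+\int_{\Om\setminus F}Q(E(u_F))\,dx .
\eeq
Here $\vphi$ is an elliptic anisotropy, $Q$ is the energy density of linear elasticity, and $E(u_F)$ is the strain of the equilibrium displacement under a given boundary condition. For the static theory of voids and films we refer to \cite{Bo0,Bo,CJP,FM}. When matter moves by diffusion along the surface, the outer normal velocity of the void is
\beq\label{flow}
V_t=\Delta_{\pa F_t}\big(H_{\vphi,t}-Q(E(u_{F_t}))\big)\qquad\text{on }\pa F_t,
\eeq
where $H_{\vphi,t}$ is the anisotropic mean curvature. This fourth order equation is nonlocal, since an elliptic system has to be solved in $\Om\setminus F_t$ at each time.

Fonseca, Fusco, Leoni and Morini \cite{FFLM2,FFLM3} studied \eqref{flow} with an additional curvature regularization. Equation \eqref{flow} itself was first solved by Fusco, Julin and Morini \cite{FJM2}. For $n=2$ they proved short-time existence for initial sets of class $H^3$, and exponential stability of stationary sets with positive second variation. In \cite{FJM3} they obtained the same results for $n=3$ and isotropic surface energy, again for $H^3$ data. More recently Kubin \cite{Ku} constructed the planar flow from regular data by minimizing movements. We know of no existence result for $n\geq4$, for anisotropic energies when $n=3$, or for data that are merely $C^1$. Nor do we know of a stability result that allows a degenerate second variation.

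More is known for isotropic surface diffusion without elasticity. After the work of Escher, Mayer and Simonett \cite{EMS}, hypersurfaces of class $C^{1,\alpha}$ were treated in \cite{LSS}. Entire graphs were treated by Koch and Lamm \cite{KL} when the Lipschitz constant is small, and by Chen, Hu and Nguyen \cite{CHN} for small Lipschitz perturbations of smooth graphs. The stability of strictly stable sets is proved in \cite{AFJM} and, in all dimensions, in \cite{DDKK,DFM}.

Our first main result, Theorem~\ref{th:existence}, gives existence, uniqueness and smoothness for \eqref{flow} \emph{in every dimension, for every smooth elliptic anisotropy, and for every initial set whose boundary is locally an $\e_0$-Lipschitz graph}. The number $\e_0$ depends only on $n$, $\vphi$ and the elasticity tensor. Thus all $C^1$ sets are allowed, and so are shallow edges and corners, where the elastic term need not be bounded. This regularity is critical for the scaling of the equation.

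The second main result, Theorem~\ref{th:stability}, concerns a stationary set $G$. If $G$ is strictly stable, we obtain global existence and exponential convergence for all normal graphs over $\pa G$ which are close to $G$ in $L^1$ and whose slope is below a threshold independent of $G$. Nothing is required of the initial curvature or chemical potential. If $\vphi$ is analytic, for instance isotropic, we remove the assumption on the second variation: \emph{$G$ is Lyapunov stable if and only if it is a local minimizer of $J$ under the volume constraints}, and in that case nearby solutions with the same volumes converge. Theorem~\ref{th:alternative} adds that, for analytic $\vphi$, an arbitrary solution either converges smoothly to a stationary set or degenerates geometrically.

Let us describe the proofs. In \cite{FJM2,FJM3} the elastic term is treated as a forcing and controlled by energy estimates in Sobolev spaces adapted to the dimension. We use instead a single contraction in H\"older norms at the parabolic scale $r=t^{1/4}$. Norms of this kind come from \cite{KL,CHN} and from weighted maximal regularity \cite{CS}. The main point is Lemma~\ref{lm:elastic}: on a boundary which has small slope and is regular at scale $r$, the elastic term and its Lipschitz constant with respect to the shape are $O(r^{-1/2})$, whereas the curvature may be of order $r^{-1}$. We prove this by Campanato's perturbation method (see \cite{Gi}). For the long-time behavior we replace the monotone quantity of \cite{AFJM,FJM2} by a gradient inequality in the $H^{-1}$ norm, following Simon \cite{Si}. Gradient inequalities have been applied to surface diffusion without elasticity in \cite{GG,DDKK}.

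Section~\ref{sec:prelim} fixes the notation and studies the energy. Short-time existence is proved in Section~\ref{sec:existence}, and the long-time results in Section~\ref{sec:stability}. Section~\ref{sec:graphs} gives the consequences for epitaxial films. The Appendix contains the proof of a linear estimate.

We leave open whether the smallness of the Lipschitz constant can be dropped. We also do not address the question, raised in \cite{FJM2,FJM3}, of the convergence of the regularized flows to \eqref{flow}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Geometric preliminaries and notation}
Let $n\geq2$. We fix a bounded connected Lipschitz open set $\Om\subset\R^n$, a nonempty relatively open set $\pa_D\Om\subset\pa\Om$, and $w_0\in H^{1/2}(\pa\Om;\R^n)$. The anisotropy $\vphi\in C^\infty(\R^n\setminus\{0\};(0,\infty))$ is positively one-homogeneous, and $D^2\vphi(\nu)\tau\cdot\tau>0$ for all unit vectors $\tau\perp\nu$. We call $\vphi$ analytic if it is real analytic in $\R^n\setminus\{0\}$. The elasticity tensor $\C$ is constant and symmetric. The form $Q(\xi):=\frac12\C\xi:\xi$ depends only on the symmetric part of $\xi$ and is positive definite on symmetric matrices. We write $E(u)$ for the symmetric part of $\nabla u$.

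All sets $F,G$ are nonempty, open and compactly contained in $\Om$, and $d_F$ is the signed distance from $\pa F$, negative in $F$. The displacement $u_F$ minimizes $\int_{\Om\setminus F}Q(E(u))$ among $H^1$ maps with $u=w_0$ on $\pa_D\Om$. We set $u_F=0$ in the components of $\Om\setminus\overline F$ whose boundary does not meet $\pa_D\Om$. A \emph{smooth flow} is a smooth family of smooth sets satisfying \eqref{flow}.

A constant is \emph{universal} if it depends only on $n,\vphi,\C$. The letter $K$ denotes universal constants, while $C$ and $c$ may also depend on $\Om,\pa_D\Om,w_0$ and on the reference set $G$ introduced below. If $F_t$ solves \eqref{flow}, then $\lambda F_{t/\lambda^4}$ solves it in $\lambda\Om$ with datum $\lambda^{1/2}w_0(\cdot/\lambda)$. Such \emph{dilations} do not affect universal constants.

\begin{definition}
A set $F$ is \emph{$(\e,r)$-flat} if $\dist(F,\pa\Om)\geq r$ and for every $x\in\pa F$ there are orthonormal coordinates $y=(y',y_n)$ centered at $x$ and an $\e$-Lipschitz function $\gamma$ such that $F\cap B_r=\{y_n<\gamma(y')\}\cap B_r$.
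\end{definition}

For every $\e>0$, a set of class $C^1$ is $(\e,r)$-flat if $r$ is small enough.

We call a smooth set $G$ \emph{normalized} if it has the above representation with $r=10$ and $\|\gamma\|_{C^{10}}\leq\kappa$. The small universal number $\kappa$ is fixed in the proofs of Lemmas~\ref{lm:linear} and \ref{lm:elastic}, and the constants $K$ do not depend on it. Every smooth set becomes normalized after a dilation.

Let $G$ be normalized. We write $\Sigma=\pa G$, $\nu$ for the outer normal, $S=\nabla\nu$, and $\pi$ for the projection onto $\Sigma$, which is smooth in $\{|d_G|<2\}$. For functions on $\Sigma$, the symbols $\nabla,\Div,\Delta$ denote the intrinsic operators. Near $x\in\Sigma$ we use the chart
\[
\Theta_x(y):=(y',\gamma(y'))+y_n\,\nu(y',\gamma(y')),\qquad\|\Theta_x-Id\|_{C^9(B_2)}\leq K\kappa .
\]
We write $C^s$ for $C^{k,\beta}$ when $s=k+\beta$. H\"older norms on $\Sigma$ are the suprema over $x$ of the norms in these charts. We also set $\|\rho\|_{\Lip}:=\|\rho\|_\infty+\|\nabla\rho\|_\infty$.

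We describe a normal graph $\pa F=\{x+h(x)\nu(x):x\in\Sigma\}$ by the function
\beq\label{rho}
\rho(x):=\int_0^{h(x)}\det(I+sS(x))\,ds,
\eeq
and write $F=F_\rho$. This variable is implicit in \cite[Lemma~2.8]{FJM2} and is used in \cite{CFJK}. For $|\rho|\leq1/2$ the height $h$ is an analytic function of $(S,\rho)$, and $\|h\|_{\Lip}$, $\|\rho\|_{\Lip}$ are comparable up to universal factors. For each component $\Sigma_i$ of $\Sigma$, the volumes enclosed by $\Sigma_i$ and by the corresponding component of $\pa F_\rho$ differ by $\pm\int_{\Sigma_i}\rho$. We say that $F_\rho$ and $F_{\rho'}$ \emph{have the same volumes} if $\int_{\Sigma_i}\rho=\int_{\Sigma_i}\rho'$ for all $i$.

Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$ and set
\[
\Phi_\rho(y):=y+\chi(d_G(y))\,h(\pi(y))\,\nu(\pi(y)).
\]
We always assume $\|\rho\|_{\Lip}\leq\delta_1$, with $\delta_1$ small and universal. Then $|\nabla\Phi_\rho-I|\leq K\delta_1\leq\frac12$, and $\Phi_\rho$ is a bi-Lipschitz map of $\R^n$ with $\Phi_\rho(G)=F_\rho$.

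\begin{lemma}\label{lm:reference}
There is a universal $\bar\e>0$ with the following property. If $F$ is $(\e,100)$-flat and $\e\leq\bar\e$, there exists a normalized set $G$ such that every $(\e,100)$-flat set $F'$ with $\|d_{F'}-d_F\|_{L^\infty(\Om)}\leq\e$ has the form $F_\rho$ with $\|\rho\|_{\Lip}\leq K\e$.

Conversely, if $G$ is normalized and $\|\rho\|_{\Lip}\leq\e\leq\delta_1$, then $F_\rho$ is $(K\e,\e)$-flat.
\end{lemma}

\begin{proof}
Let $g$ be the convolution of $d_F$ with a fixed radial mollifier supported in $B_1$, and let $G:=\{g<0\}$. Take $F'$ as in the statement, $x\in\pa F'$, and the corresponding coordinates. Then $|d_{F'}-y_n|\leq K\e$ in $B_{40}$, and the same holds for $d_F$. Since the mollifier preserves affine functions,
\[
\|g-y_n\|_{C^{11}(B_{39})}\leq K\e .
\]
Moreover $|g-d_{F'}|\leq2$ in $\Om$, so $G$ and $F'$ agree at distance greater than $2$ from $\pa F'$. By the implicit function theorem, $\pa G\cap B_{30}$ is the graph of a function with $C^{11}$ norm at most $K\e$. Hence $G$ is normalized if $\bar\e$ is small, and the normal coordinates of $\pa G$ are $K\e$-close in $C^1$ to the identity in $B_{20}\cap\{|y_n|<1\}$. In these coordinates the $\e$-Lipschitz graph $\pa F'$ is therefore a graph with Lipschitz norm at most $K\e$. This proves the first claim. The second holds because $\nu$ oscillates by at most $K\e$ on balls of radius $2\e$.
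\end{proof}

Throughout the paper $\alpha:=1/2$. For $0<r\leq1$ and noninteger $s>0$ we set
\[
\|g\|_{s,r}:=\|g\|_\infty+r^s\|g\|_{C^s},\qquad|\rho|_r:=\|\rho\|_{\Lip}+r^{3+\alpha}\|\rho\|_{C^{4+\alpha}},
\]
and we write $\|g\|_{s,r;D}$ when the domain is a set $D$ other than $\Sigma$. By interpolation, $\|g\|_{s,r}$ is equivalent, uniformly in $r$, to the supremum over $x$ of the $C^s$ norms of $y\mapsto g(\Theta_x(ry))$ on a ball of fixed radius. The usual rules in H\"older spaces thus give, for $s'\leq s\leq3+\alpha$,
\beq\label{algebra}
\|g_1g_2\|_{s,r}\leq K\|g_1\|_{s,r}\|g_2\|_{s,r},\qquad\|g\|_{s',r}\leq K\|g\|_{s,r},\qquad r\|\nabla g\|_{s-1,r}\leq K\|g\|_{s,r},
\eeq
the last one for $s>1$. Let $b(x,z,p)$ have universally bounded derivatives up to order five for $|z|+|p|\leq\delta_1$, and write $b[\rho]:=b(\cdot,\rho,\nabla\rho)$. In the same way,
\beq\label{composition}
\|b[\rho_1]\|_{3+\alpha,r}\leq K,\qquad\|b[\rho_1]-b[\rho_2]\|_{3+\alpha,r}\leq K|\rho_1-\rho_2|_r\qquad\text{if }|\rho_1|_r,|\rho_2|_r\leq\delta_1 .
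\eeq

\subsection{The energy functional}
Let $G$ be normalized and $\cJ(\rho):=J(F_\rho)$. The vector
\[
\mathbf n:=\det(I+hS)\big(\nu-(I+hS)^{-1}\nabla h\big)
\]
is the outer normal to $\pa F_\rho$ multiplied by the Jacobian of $x\mapsto x+h\nu$. The surface energy is therefore $\int_\Sigma\vphi(\mathbf n)=\int_\Sigma f[\rho]$, where $f(x,z,p)$ is a smooth function of $(\nu,S,\nabla S,z,p)$, analytic if $\vphi$ is. Since $f(x,0,p)=\vphi(\nu-p)$, the tensor $A:=f_{pp}[0]=D^2\vphi(\nu)$ is positive definite on $T\Sigma$, with universal bounds.

Let $U$ be the union of the components of $\Om\setminus\overline G$ whose boundary meets $\pa_D\Om$, and let $H^1_D$ be the space of maps in $H^1(U;\R^n)$ vanishing on $\pa_D\Om$. As in \cite[Lemma~3.6]{FJM2}, we pull the elastic problem back to $U$. Set $v_\rho:=u_{F_\rho}\circ\Phi_\rho$ and
\[
\A_\rho\xi:\xi':=\det\nabla\Phi_\rho\;\C\big(\xi(\nabla\Phi_\rho)^{-1}\big):\big(\xi'(\nabla\Phi_\rho)^{-1}\big).
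\]
The elastic energy is $W(\rho):=\frac12\int_U\A_\rho\nabla v_\rho:\nabla v_\rho$, and $\int_U\A_\rho\nabla v_\rho:\nabla\zeta=0$ for all $\zeta\in H^1_D$. Note that $\A_\rho=\C$ where $d_G\geq\frac12$. The elastic term in \eqref{flow} becomes
\[
q(\rho):=Q\big(\nabla v_\rho(\nabla\Phi_\rho)^{-1}\big)\ \text{ on }\Sigma\cap\pa U,\qquad q(\rho):=0\ \text{ on the other components of }\Sigma .
\]

On a bounded John domain, Korn's inequality $\min_{\xi^T=-\xi}\|\nabla u-\xi\|_{L^2}\leq C\|E(u)\|_{L^2}$ holds with a constant depending only on $n$ and the John constant \cite{ADM,DRS}. The components of $\Phi_\rho(U)$ are uniformly bi-Lipschitz images of fixed Lipschitz domains, so they are uniformly John. Each of them contains a fixed Lipschitz domain adjacent to $\pa_D\Om$, on which the Dirichlet condition controls $\xi$. Hence, uniformly for $\|\rho\|_{\Lip}\leq\delta_1$,
\beq\label{korn}
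\int_U\A_\rho\nabla\zeta:\nabla\zeta\geq c\|\zeta\|_{H^1(U)}^2\quad\text{for all }\zeta\in H^1_D,\qquad\text{and thus}\quad\|v_\rho\|_{H^1(U)}\leq C .
\eeq

We also need the local regularity theory. For $x\in\Sigma\cap\pa U$ the chart $\Theta_x$ maps $B_1^+:=B_1\cap\{y_n>0\}$ into $U$. We keep the symbol $\A_\rho$ for the coefficients in this chart, so that $|\A_\rho-\C|\leq K(\kappa+\delta_1)$. For $r\leq1$ consider $w\in H^1(B_r^+;\R^n)$ such that
\beq\label{local}
\int_{B_r^+}(\A_\rho\nabla w-M):\nabla\zeta=0\qquad\text{for all }\zeta\in H^1(B_r^+;\R^n)\text{ vanishing on }\pa B_r .
\eeq
For these $\zeta$, Korn's inequality gives $\int\C\nabla\zeta:\nabla\zeta\geq2c_0\int|\nabla\zeta|^2$ with $c_0>0$ universal. We take $\kappa,\delta_1$ so small that $|\A_\rho-\C|\leq c_0$. Then \eqref{local} is uniformly coercive, also with frozen coefficients, so it is strongly elliptic and its natural boundary condition is complementing. The Schauder estimates \cite{ADN}, rescaled to $B_r^+$, state that for noninteger $s>1$
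\beq\label{schauder}
\|\nabla w\|_{s,r;B_{r/2}^+}\leq K_s\Big[\Big(\fint_{B_r^+}|\nabla w|^2\Big)^{1/2}+\|M\|_{s,r;B_r^+}\Big].
\eeq
Here $K_s$ depends only on $s,n,\C$ and on an upper bound for $\|\A_\rho\|_{s,r;B_r^+}$.

\begin{lemma}\label{lm:analytic}
For every noninteger $s>1$ the map $q$ is real analytic from $\{\rho\in C^{s+1}(\Sigma):\|\rho\|_{\Lip}<\delta_1\}$ to $C^s(\Sigma)$.
\end{lemma}

\begin{proof}
Fix $\rho$ and let $U_1:=\overline U\cap\{d_G\leq1\}$. Given a matrix field $M\in C^s(U_1)$ vanishing where $d_G\geq\frac12$, let $w\in H^1_D$ solve $\int_U\A_\rho\nabla w:\nabla\zeta=\int_{U_1}M:\nabla\zeta$ for all $\zeta\in H^1_D$, and put $\mathcal GM:=\nabla w|_{U_1}$. By \eqref{korn}, \eqref{schauder} and the interior Schauder estimates, $\mathcal G$ is bounded in the $C^s(U_1)$ norm. For the same reason $\nabla v_{\rho'}\in C^s(U_1)$ for every $\rho'$ in the domain of $q$. Subtracting the equations for $v_{\rho'}$ and $v_\rho$ we find
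\[
\nabla v_{\rho'}+\mathcal G\big((\A_{\rho'}-\A_\rho)\nabla v_{\rho'}\big)=\nabla v_\rho\qquad\text{in }U_1 .
\]
Composition with an analytic function is an analytic operation in H\"older spaces, so $\A_{\rho'}$ and $(\nabla\Phi_{\rho'})^{-1}$ are analytic functions of $\rho'$ with values in $C^s(U_1)$. By the Neumann series, so is $\nabla v_{\rho'}$ for $\rho'$ near $\rho$.
\end{proof}

For $\rho\in C^{2+\alpha}$ the first variation formula (cf.\ \cite{Bo,FJM2}) reads
\beq\label{first}
D\cJ(\rho)[\psi]=\int_\Sigma\mu(\rho)\psi,\qquad\mu(\rho):=-\Div f_p[\rho]+f_z[\rho]-q(\rho),
\eeq
and $\mu(\rho)$ is the pull-back of $H_\vphi-Q(E(u_{F_\rho}))$. Indeed, let $X$ be the velocity field of the deformation $s\mapsto\Phi_{\rho+s\psi}$ at $s=0$. By \eqref{rho}, $(X\circ\Phi_\rho)\cdot\mathbf n=\psi$ on $\Sigma$, which identifies the first two terms of $\mu$ with $H_\vphi$. With $u=u_{F_\rho}$, a change of variables gives
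\[
DW(\rho)[\psi]=\frac12\int_UD\A_\rho[\psi]\nabla v_\rho:\nabla v_\rho=\int_{\Phi_\rho(U)}\big(Q(\nabla u)I-\nabla u^T\C\nabla u\big):\nabla X .
\]
The tensor in brackets is divergence free and $(\C\nabla u)\nu_{F_\rho}=0$, so the last integral equals $-\int_\Sigma q(\rho)\psi$. By Lemma~\ref{lm:analytic}, the maps $\mu:C^{2+\alpha}\to C^\alpha$ and $\cJ$ are smooth near $0$, and analytic if $\vphi$ is.

\begin{lemma}\label{lm:second}
For $\rho$ near $0$ in $C^{2+\alpha}(\Sigma)$, the form $D^2\cJ(\rho)$ extends to a bounded symmetric bilinear form on $H^1(\Sigma)$, which depends continuously on $\rho$ in the operator norm. Moreover $D^2\cJ(0)$ is the sum of $\int_\Sigma A\nabla\psi\cdot\nabla\psi$ and a compact form on $H^1(\Sigma)$.
\end{lemma}

\begin{proof}
The corresponding statements for $\int_\Sigma f[\rho]$ are clear. Set $\A':=D\A_\rho[\psi]$ and $\A'':=D^2\A_\rho[\psi,\psi]$. These tensors are supported in $U_1$, and $|\A'|^2+|\A''|\leq C(\psi^2+|\nabla\psi|^2)\circ\pi$. Differentiating $DW$ we get
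\[
D^2W(\rho)[\psi,\psi]=\frac12\int_U\A''\nabla v_\rho:\nabla v_\rho-\int_U\A_\rho\nabla v':\nabla v',
\]
where $v'\in H^1_D$ solves $\int_U\A_\rho\nabla v':\nabla\zeta=-\int_U\A'\nabla v_\rho:\nabla\zeta$ for all $\zeta\in H^1_D$. By the previous proof, $\nabla v_\rho\in L^\infty(U_1)$ depends continuously on $\rho$. Together with \eqref{korn}, this gives the first claim.

The function $W$ does not depend on the cut-off $\chi$. We may thus compute $D^2W(0)$ using $\chi(\cdot/\eta)$, for any $\eta\in(0,1)$. Then $\A',\A''$ are supported in $\{d_G<\eta\}$, and $|\A'|^2+|\A''|\leq C(\eta^{-2}\psi^2+|\nabla\psi|^2)\circ\pi$ with $C$ independent of $\eta$. Therefore
\[
|D^2W(0)[\psi,\psi]|\leq C\eta\|\nabla\psi\|_{L^2}^2+C\eta^{-1}\|\psi\|_{L^2}^2 .
\]
Since $\eta$ is arbitrary, $D^2W(0)$ is compact by Rellich's theorem.
\end{proof}

Let $\Pi$ be the operator that subtracts from a function its mean on each component of $\Sigma$. We set $\tilde H^1:=\Pi H^1(\Sigma)$ and $\tilde C^s:=\Pi C^s(\Sigma)$.

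\begin{definition}
A smooth set $G$, which we may assume normalized, is \emph{stationary} if $\Pi\mu(0)=0$. A stationary set is \emph{strictly stable} if $D^2\cJ(0)[\psi,\psi]>0$ for all $\psi\in\tilde H^1\setminus\{0\}$. It is a \emph{local minimizer} if there are an integer $k\geq3$ and $\eta>0$ such that $\cJ(\rho)\geq\cJ(0)$ for all smooth $\rho=\Pi\rho$ with $\|\rho\|_{C^k}\leq\eta$.
\end{definition}

If $\psi=\Pi\psi$, the deformation $s\mapsto F_{s\psi}$ preserves the volumes and has initial normal velocity $\psi$. So the first two notions are those of \cite{FJM2,FJM3}.

\section{Short-time existence and regularity}\label{sec:existence}

\begin{theorem}\label{th:existence}
There exist universal constants $0<\e_0<\e_1$ with the following property. Let $F_0$ be $(\e_0,r_0)$-flat for some $r_0>0$. Then there is a unique maximal smooth flow $(F_t)_{t\in(0,T_{\max})}$ such that
\beq\label{class}
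\begin{gathered}
d_{F_t}\to d_{F_0}\text{ uniformly in $\Om$ as }t\to0,\\
\text{for some $r>0$, the set $F_t$ is $(\e_1,r)$-flat for all small $t$.}
\end{gathered}
\eeq
Moreover:
\begin{itemize}
\item[(i)] The principal curvatures of $\pa F_t$ are $O(t^{-1/4})$ as $t\to0$.
\item[(ii)] If $F_0$ is of class $C^1$, the initial datum is attained in $C^1$, that is, $\nu_{F_t}(x_t)\to\nu_{F_0}(x)$ whenever $t\to0$ and $\pa F_t\ni x_t\to x$.
\item[(iii)] Let $r_*(F):=\sup\{r:F\text{ is $(\e_0,r)$-flat}\}$. If $T_{\max}<\infty$, then $r_*(F_t)\to0$ as $t\to T_{\max}$.
\end{itemize}
\end{theorem}

The uniqueness class \eqref{class} involves no bound on the curvature, and it contains every smooth flow that attains a $C^1$ datum in $C^1$. The theorem is proved at the end of the section, after the corresponding result for graphs.

Fix a normalized set $G$. The normal velocity of $F_{\rho(t)}$ is $\pa_t\rho/|\mathbf n|$. Hence \eqref{flow} is equivalent to
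\beq\label{eqrho}
\pa_t\rho=\Div\big(a[\rho]\nabla\mu(\rho)\big),\qquad a[\rho]:=|\mathbf n|\big((I+hS)^2+\nabla h\otimes\nabla h\big)^{-1}.
\eeq
The tensor $a[\rho]$ is uniformly positive definite and $a[0]=I$. Smooth solutions preserve the volumes and satisfy
\beq\label{dissipation}
\frac d{dt}\cJ(\rho)=-\int_\Sigma a[\rho]\nabla\mu(\rho)\cdot\nabla\mu(\rho).
\eeq
We write \eqref{eqrho} as $\pa_t\rho+L\rho=\cN(\rho)$, where
\[
L\rho:=\Delta\Div(A\nabla\rho),\qquad\cN(\rho):=\Div\big(a[\rho]\nabla\mu(\rho)\big)+L\rho .
\]
Let $\theta:=(3+\alpha)/4<1$. For $T\leq1$ define
\[
\|g\|_{Y_T}:=\sup_{0<t\leq T}t^\theta\|g(t)\|_{C^\alpha},\qquad\|\rho\|_{X_T}:=\sup_{0<t\leq T}|\rho(t)|_{t^{1/4}}+\|\pa_t\rho\|_{Y_T}.
\]
The Banach space $Y_T$ consists of the continuous functions on $\Sigma\times(0,T]$ with finite norm. In $X_T$ we require in addition that $\pa_t\rho$ and the space derivatives up to order four be continuous. Each $\rho\in X_T$ has a Lipschitz initial value, and
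\beq\label{trace}
\|\rho(t)-\rho(0)\|_{C^\alpha}\leq Kt^{1-\theta}\|\rho\|_{X_T}.
\eeq
The following linear estimate is proved in the Appendix.

\begin{lemma}\label{lm:linear}
There are universal constants $T_0\in(0,1]$ and $K_0\geq1$ such that, for $T\leq T_0$, $g\in Y_T$ and $\rho_0$ Lipschitz, the problem $\pa_t\rho+L\rho=g$, $\rho(0)=\rho_0$, has a unique solution in $X_T$, and
\[
\|\rho\|_{X_T}\leq K_0\big(\|\rho_0\|_{\Lip}+\|g\|_{Y_T}\big).
\]
\end{lemma}

We come to the estimate of the elastic term.

\begin{lemma}\label{lm:elastic}
There is $C>0$ such that, if $0<r\leq1$ and $|\rho_1|_r,|\rho_2|_r\leq\delta_1$, then
\[
\|q(\rho_1)\|_{2+\alpha,r}\leq Cr^{-1/2},\qquad\|q(\rho_1)-q(\rho_2)\|_{2+\alpha,r}\leq Cr^{-1/2}|\rho_1-\rho_2|_r .
\]
\end{lemma}

\begin{proof}
We work in the chart at a point $x\in\Sigma\cap\pa U$. All constants are independent of $x$.

\smallskip\noindent\textbf{Step 1.} Set $[M]^2:=\sup_{0<R\leq1}R^{1/2}\fint_{B_R^+}|M|^2$. We claim that if $\|\rho\|_{\Lip}\leq\delta_1$ and $w$ solves \eqref{local} in $B_1^+$, then
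\beq\label{morrey}
[\nabla w]\leq K\big(\|\nabla w\|_{L^2(B_1^+)}+[M]\big).
\eeq
Given $R\leq1$, let $\bar w$ solve \eqref{local} in $B_R^+$ with $\C$ in place of $\A_\rho$, with $M=0$, and with $\bar w=w$ on $\pa B_R$. Testing both equations with $w-\bar w$ gives
\[
\int_{B_R^+}|\nabla w-\nabla\bar w|^2\leq K(\kappa+\delta_1)^2\int_{B_R^+}|\nabla w|^2+K\int_{B_R^+}|M|^2 .
\]
By \eqref{schauder} for constant coefficients, $\sup_{B_{R/2}^+}|\nabla\bar w|^2\leq K\fint_{B_R^+}|\nabla\bar w|^2$. Hence $m(R):=R^{1/2}\fint_{B_R^+}|\nabla w|^2$ satisfies, for $0<\tau\leq\frac12$,
\[
m(\tau R)\leq K\big(\tau^{1/2}+\tau^{-n}(\kappa+\delta_1)^2\big)m(R)+K\tau^{-n}[M]^2 .
\]
We choose first $\tau$ and then $\kappa,\delta_1$, all universal, so that the coefficient of $m(R)$ is at most $\frac12$. Iterating from $R=1$ bounds $m(\tau^j)$ for all $j$, and \eqref{morrey} follows.

\smallskip\noindent\textbf{Step 2.} Write $v_i=v_{\rho_i}$, $\A_i=\A_{\rho_i}$ and $\psi=\rho_1-\rho_2$. The estimates \eqref{composition} hold in the chart for $\A_i$ and $(\nabla\Phi_{\rho_i})^{-1}$. In particular \eqref{schauder} applies with $s=2+\alpha$ and a universal constant. By \eqref{korn} and \eqref{morrey} we have $[\nabla v_i]\leq C$, and thus
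\beq\label{el1}
\|\nabla v_i\|_{2+\alpha,r;B_{r/2}^+}\leq Cr^{-1/4}.
\eeq
The difference $w=v_1-v_2$ belongs to $H^1_D$ and satisfies $\int_U(\A_1\nabla w-M):\nabla\zeta=0$ for all $\zeta\in H^1_D$, with $M=(\A_2-\A_1)\nabla v_2$. We have
\[
\|M\|_{L^2(U)}+[M]\leq C\|\psi\|_{\Lip},\qquad\|M\|_{2+\alpha,r;B_{r/2}^+}\leq Cr^{-1/4}|\psi|_r .
\]
From \eqref{korn} and \eqref{morrey} we get $[\nabla w]\leq C\|\psi\|_{\Lip}$. Then \eqref{schauder}, applied in $B_{r/2}^+$, yields
\beq\label{el2}
\|\nabla v_1-\nabla v_2\|_{2+\alpha,r;B_{r/4}^+}\leq Cr^{-1/4}|\psi|_r .
\eeq
Since $q(\rho)$ is quadratic in $\nabla v_\rho(\nabla\Phi_\rho)^{-1}$, the lemma follows from \eqref{el1}, \eqref{el2} and \eqref{algebra}.
\end{proof}

\begin{lemma}\label{lm:nonlinear}
If $0<r\leq1$ and $|\rho_1|_r,|\rho_2|_r\leq R\leq\delta_1$, then
\[
r^{3+\alpha}\|\cN(\rho_1)-\cN(\rho_2)\|_{C^\alpha}\leq\big(KR+Cr^{1/2}\big)|\rho_1-\rho_2|_r .
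\]
\end{lemma}

\begin{proof}
Let $\psi=\rho_1-\rho_2$, $\mu_i=\mu(\rho_i)$, $a_i=a[\rho_i]$ and $\ell=\Div(A\nabla\psi)$. We integrate the derivative of $f_p$ along the segment from $\rho_2$ to $\rho_1$, and apply \eqref{composition} to $f_{pp}$ and $f_{pz}$. This gives
\[
f_p[\rho_1]-f_p[\rho_2]=A\nabla\psi+f_{pz}[0]\psi+e,\qquad\|e\|_{3+\alpha,r}\leq KR|\psi|_r .
\]
The norms $\|\cdot\|_{2+\alpha,r}$ of $\Div(f_{pz}[0]\psi)$ and of $f_z[\rho_1]-f_z[\rho_2]$ are at most $K|\psi|_r$. Also, $\|f_p[\rho_2]-f_p[0]\|_{3+\alpha,r}\leq KR$. By \eqref{algebra} and Lemma~\ref{lm:elastic} we deduce
\[
r\|\mu_2\|_{2+\alpha,r}\leq KR+Cr^{1/2},\qquad r\|\mu_1-\mu_2+\ell\|_{2+\alpha,r}\leq(KR+Cr^{1/2})|\psi|_r .
\]
Moreover $r\|\ell\|_{2+\alpha,r}+\|a_1-a_2\|_{1+\alpha,r}\leq K|\psi|_r$ and $\|a_1-I\|_{1+\alpha,r}\leq KR$. Since
\[
\cN(\rho_1)-\cN(\rho_2)=\Div\big((a_1-a_2)\nabla\mu_2+a_1\nabla(\mu_1-\mu_2+\ell)-(a_1-I)\nabla\ell\big),
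\]
\eqref{algebra} gives $r^3\|\cN(\rho_1)-\cN(\rho_2)\|_{\alpha,r}\leq(KR+Cr^{1/2})|\psi|_r$, which implies the claim.
\end{proof}

\begin{proposition}\label{pr:local}
There is a universal $\delta>0$ such that for every normalized $G$ there is $T>0$ with the following property. If $\|\rho_0\|_{\Lip}\leq\delta$, then \eqref{eqrho} has a solution $\rho=\rho(\cdot\,;\rho_0)\in X_T$ with $\rho(0)=\rho_0$, and:
\begin{itemize}
\item[(a)] $\|\rho\|_{X_t}\leq K\|\rho_0\|_{\Lip}+Ct^\theta$ for all $t\leq T$, with $C=0$ if $G$ is stationary.
\item[(b)] $\rho$ is smooth for $t>0$. For every $\tau>0$, each of its derivatives is bounded on $\Sigma\times[\tau,T]$ independently of $\rho_0$.
\item[(c)] If $\|\rho_j\|_{\Lip}\leq\delta$ and $\rho_j\to\rho_0$ uniformly, then $\rho(\cdot\,;\rho_j)\to\rho(\cdot\,;\rho_0)$ in $C^\infty(\Sigma\times[\tau,T])$ for every $\tau>0$.
\item[(d)] A flow which is smooth up to $t=0$ and starts from $F_{\rho_0}$ coincides with $F_{\rho(t)}$ as long as both are defined.
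\end{itemize}
Moreover, two smooth flows that agree at some time agree at all later times.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{(Existence.)} Let $R\leq\delta_1/2$ and let $\mathcal B_T$ be the closed ball of radius $R$ in $X_T$. For $\rho\in\mathcal B_T$ the function $\cN(\rho)$ is continuous on $\Sigma\times(0,T]$ by Lemma~\ref{lm:analytic}. Lemma~\ref{lm:nonlinear}, with $r=t^{1/4}$, gives
\[
\|\cN(\rho_1)-\cN(\rho_2)\|_{Y_T}\leq(KR+CT^{1/8})\|\rho_1-\rho_2\|_{X_T}\qquad\text{for }\rho_1,\rho_2\in\mathcal B_T .
\]
Also $\|\cN(0)\|_{Y_T}\leq CT^\theta$, and $\cN(0)=0$ if $G$ is stationary. Fix a universal $R$ with $K_0KR\leq\frac14$ and set $\delta:=R/(4K_0)$. Then fix $T\leq T_0$ with $K_0CT^{1/8}\leq\frac14$ and $K_0CT^\theta\leq R/4$.

Let $\mathcal T\rho$ be the solution given by Lemma~\ref{lm:linear} with data $\rho_0$ and $g=\cN(\rho)$. Then $\|\mathcal T0\|_{X_T}\leq R/2$, and $\mathcal T$ is $\frac12$-Lipschitz on $\mathcal B_T$. So $\mathcal T$ has a unique fixed point in $\mathcal B_T$, of norm at most $2\|\mathcal T0\|_{X_T}$. The same holds with any $t\leq T$ in place of $T$, which proves (a).

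\smallskip\noindent\textbf{Step 2.} \emph{(Smoothness.)} In a chart, \eqref{eqrho} has the form $\pa_t\rho+b^{ijlm}[\rho]\pa_{ijlm}\rho=g$. The principal symbol is $(a\xi\cdot\xi)(f_{pp}\xi\cdot\xi)\geq c|\xi|^4$. The term $g$ is a smooth function of $x$, of the derivatives of $\rho$ up to order three, and of those of $q(\rho)$ up to order two.

Suppose that $\rho(t)$ is bounded in $C^{k+\beta}$, locally uniformly in $(0,T]$, for some $k\geq4$ and $\beta\in(0,1)$. This is true for $k=4$. Since $\pa_t\rho$ is locally bounded, interpolation shows that $t\mapsto\rho(t)$ is locally H\"older continuous with values in $C^{k+\beta/2}$. By Lemma~\ref{lm:analytic}, $q$ is Lipschitz on compact convex subsets of its domain. So $t\mapsto q(\rho(t))$ is locally H\"older continuous with values in $C^{k-1+\beta/2}$. Thus the space derivatives of $b^{ijlm}[\rho]$ and $g$ up to order $k-3$ are H\"older continuous in $(x,t)$. The interior parabolic Schauder estimates \cite{Ei}, applied to difference quotients in $x$, then bound $\rho(t)$ in $C^{k+1+\beta'}$ for some $\beta'>0$, locally uniformly in $(0,T]$.

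By induction, $\rho$ is continuous on $(0,T]$ with values in every $C^k$. The right-hand side of \eqref{eqrho} is a smooth map from $C^{k+4+\alpha}$ to $C^{k+\alpha}$ for every $k$, so we may differentiate the equation repeatedly in $t$. None of the bounds depends on $\rho_0$. This proves (b).

\smallskip\noindent\textbf{Step 3.} \emph{(Continuous dependence and uniqueness.)} By (b), every subsequence of $\rho(\cdot\,;\rho_j)$ has a further subsequence converging smoothly for $t>0$. The limit solves \eqref{eqrho}, lies in $\mathcal B_T$ by lower semicontinuity, and has initial value $\rho_0$ by \eqref{trace}. It is therefore the fixed point of Step 1, and (c) follows.

Let $\tilde\rho$ be a solution which is smooth up to $t=0$, with $\|\tilde\rho(0)\|_{\Lip}\leq\delta$. Then $\|\tilde\rho\|_{X_t}\to\|\tilde\rho(0)\|_{\Lip}<R$ as $t\to0$. By uniqueness in $\mathcal B_t$, we have $\tilde\rho=\rho(\cdot\,;\tilde\rho(0))$ for a short time. If two smooth flows agree at time $t_0$, we apply this remark after a dilation, with their common value as reference set, and find that they agree on a right neighborhood of $t_0$. Since the set of times at which they agree is closed, the last assertion follows, and with it (d).
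\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:existence}}]
Fix a universal $\e_1\leq\bar\e$ with $K\e_1\leq\delta$, where $K$ is the constant of Lemma~\ref{lm:reference}. The constant $\e_0<\e_1$ is chosen in the first step.

\smallskip\noindent\textbf{Step 1.} After a dilation, $F_0$ is $(\e_0,100)$-flat. By Lemma~\ref{lm:reference}, $F_0=F_{\rho_0}$ over a normalized set, with $\|\rho_0\|_{\Lip}\leq K\e_0\leq\delta$. Proposition~\ref{pr:local} provides a smooth flow $F_t=F_{\rho(t)}$, and $d_{F_t}\to d_{F_0}$ by \eqref{trace}. By (a), $\|\rho(t)\|_{\Lip}\leq K\e_0$ for small $t$, with a larger universal $K$. The second part of Lemma~\ref{lm:reference} then gives \eqref{class}, provided $\e_0$ is small. Statement (i) follows from $r\|\rho\|_{C^2}\leq K|\rho|_r$.

\smallskip\noindent\textbf{Step 2.} Consider two smooth flows satisfying \eqref{class}. After a dilation we may assume that $F_0$, and both flows for small $t$, are $(\e_1,100)$-flat. Let $G$ be given by Lemma~\ref{lm:reference} for $F=F_0$ and $\e=\e_1$, and write $F_0=F_{\rho_0}$. Let $(F_t)$ be either flow and let $t_j\to0$. For large $j$ we have $F_{t_j}=F_{\rho_j}$ with $\|\rho_j\|_{\Lip}\leq\delta$, and $\rho_j\to\rho_0$ uniformly by \eqref{class}. By (d), $F_{t_j+t}=F_{\rho(t;\rho_j)}$. Letting $j\to\infty$ and using (c), we obtain $F_t=F_{\rho(t;\rho_0)}$ for small $t$. So the two flows agree for small times, and hence at all times. In particular the maximal flow is well defined.

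\smallskip\noindent\textbf{Step 3.} If $F_0$ is of class $C^1$, Step 1 can be repeated with any $\e\leq\e_0$, and by Step 2 it produces the same flow. For small $t$, the normals to $F_0$ and $F_t$ are then within $K\e$ of $\nu\circ\pi$, where $\nu$ is the normal to the corresponding reference set. Since $\e$ is arbitrary, (ii) follows.

Suppose that $r_*(F_t)$ does not tend to zero as $t\to T_{\max}$. After a dilation there are $t_j\to T_{\max}$ such that $F_{t_j}$ is $(\e_0,100)$-flat. By the Arzel\`a--Ascoli theorem we may assume that $d_{F_{t_j}}$ converges uniformly in $\Om$. Lemma~\ref{lm:reference} then provides a single normalized set over which
\beq\label{common}
F_{t_j}=F_{\rho_j},\qquad\|\rho_j\|_{\Lip}\leq\delta\qquad\text{for all large }j .
\eeq
By Proposition~\ref{pr:local} the flow exists up to time $t_j+T$, with $T$ independent of $j$. Hence $T_{\max}=\infty$, which proves (iii).
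\end{proof}

\section{Asymptotic stability}\label{sec:stability}

Let $G$ be smooth and stationary. For small $\sigma>0$ we denote by $\mathfrak h_\sigma(G)$ the class of normal graphs over $\pa G$ whose height $h$ is Lipschitz and satisfies
\[
\|\nabla h\|_\infty\leq\e_2,\qquad\|h\|_\infty\leq\sigma .
\]
The first condition is invariant under dilations. Once $G$ is normalized, and for $\sigma$ small, these sets have the form $F_{\rho_0}$ with $\|\rho_0\|_{\Lip}\leq K\e_2$. By Lemma~\ref{lm:reference} and Proposition~\ref{pr:local}(a), we can fix a \emph{universal} $\e_2>0$ so small that $\|\rho_0\|_{\Lip}\leq\delta$, Theorem~\ref{th:existence} applies to $F_{\rho_0}$, and $\rho(\cdot\,;\rho_0)$ represents the flow of that theorem. We write $h_t$ for the height of $\pa F_t$ over $\pa G$.

We say that $G$ is \emph{Lyapunov stable} if for every $\eta>0$ there is $\sigma>0$ with the following property: if $F_0$ has the same volumes as $G$ and $\|h_0\|_{\Lip}\leq\sigma$, then the flow is global and $\|h_t\|_{\Lip}\leq\eta$ for all $t>0$.

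\begin{theorem}\label{th:stability}
Let $G$ be a smooth stationary set.
\begin{itemize}
\item[(i)] If $G$ is strictly stable, there are $\sigma,c>0$ such that the flow starting from any $F_0\in\mathfrak h_\sigma(G)$ is global and
\[
\|h_t-h_\infty\|_{C^k(\pa G)}\leq C_ke^{-ct}\qquad\text{for all $k$ and all }t\geq1 .
\]
The limit $F_\infty$ is the only stationary set with the same volumes as $F_0$ in a fixed $C^3$-neighborhood of $G$. In particular $F_\infty=G$ if $F_0$ and $G$ have the same volumes.
\item[(ii)] If $\vphi$ is analytic and $G$ is a local minimizer, then $G$ is Lyapunov stable. Moreover, there are $\sigma,\beta>0$ such that the flow starting from any $F_0\in\mathfrak h_\sigma(G)$ with the same volumes as $G$ is global and
\[
\|h_t-h_\infty\|_{C^k(\pa G)}\leq C_kt^{-\beta}\qquad\text{for all $k$ and all }t\geq1 .
\]
The limit $F_\infty$ is stationary and $J(F_\infty)=J(G)$.
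\item[(iii)] If $\vphi$ is analytic and $G$ is not a local minimizer, then $G$ is not Lyapunov stable. More precisely, there is a $C^1$-neighborhood of $G$ such that, for every $k$, there are smooth sets with the same volumes as $G$, arbitrarily close to $G$ in $C^k$, whose flows leave this neighborhood.
\end{itemize}
\end{theorem}

\begin{remark}
Under the bound on $\nabla h$, the norm $\|h\|_\infty$ is small if and only if $|F_0\Delta G|$ is small. In \cite[Theorem~4.1]{FJM2} the initial height is bounded in a H\"older norm of order greater than two and $|F_0\Delta G|$ is small, so $F_0\in\mathfrak h_\sigma(G)$ by interpolation. Thus (i) contains that result, and shows that its smallness assumption on the derivative of the chemical potential is not needed.
\end{remark}

\begin{theorem}\label{th:alternative}
Let $\vphi$ be analytic and let $(F_t)$ be any flow given by Theorem~\ref{th:existence}. Then either $r_*(F_t)\to0$ as $t\to T_{\max}$, or $T_{\max}=\infty$ and $F_t$ converges smoothly to a stationary set, at least at an algebraic rate.
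\end{theorem}

The proofs rest on two auxiliary results. From now on $G$ is normalized and stationary, and $\delta,T$ are as in Proposition~\ref{pr:local}. The first result is an inequality of \L ojasiewicz--Simon type. We follow the reduction of \cite{Si}, using Lemma~\ref{lm:second} to work in the norms dictated by \eqref{dissipation}.

\begin{proposition}\label{pr:LS}
If $\vphi$ is analytic, there are $\vartheta\in(0,\frac12]$ and $\Lambda>0$ such that
\[
|\cJ(\rho)-\cJ(0)|\leq\Lambda\|\nabla\mu(\rho)\|_{L^2}^{1/(1-\vartheta)}
\]
for all smooth $\rho$ in a neighborhood of $0$ in $\tilde C^{2+\alpha}$.
\end{proposition}

\begin{proof}
Let $\mathcal M:=\Pi\mu$, regarded as a map from a neighborhood of $0$ in $\tilde C^{2+\alpha}$ to $\tilde C^\alpha$. Let $\|\cdot\|_*$ be the norm of the dual of $\tilde H^1$. By Poincar\'e's inequality, $\|\mathcal M(\rho)\|_*\leq C\|\nabla\mu(\rho)\|_{L^2}$.

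By Lemma~\ref{lm:analytic}, $D\mathcal M(0)$ differs from the isomorphism $-\Div(A\nabla\,\cdot\,):\tilde C^{2+\alpha}\to\tilde C^\alpha$ by an operator which is bounded with values in $C^{1+\alpha}$. It is thus Fredholm of index zero. Let $Z$ be its kernel, $P$ the $L^2$-orthogonal projection onto $Z$, and $\Psi:=\mathcal M+P$. Since $D\mathcal M(0)$ is symmetric, its range is orthogonal to $Z$. So $D\Psi(0)$ is injective, hence invertible, and $\Psi$ has an analytic local inverse near $\Psi(0)=0$.

By Lemma~\ref{lm:second}, $D\Psi(0)$ extends to a Fredholm operator of index zero from $\tilde H^1$ to its dual. Its range contains the dense subspace $\tilde C^\alpha$, so the extension is an isomorphism. The continuity statement in Lemma~\ref{lm:second} then gives, on a small ball of $\tilde C^{2+\alpha}$,
\beq\label{weak}
\|\rho_1-\rho_2\|_{H^1}\leq C\|\Psi(\rho_1)-\Psi(\rho_2)\|_*,\qquad\|\mathcal M(\rho_1)-\mathcal M(\rho_2)\|_*\leq C\|\rho_1-\rho_2\|_{H^1}.
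\eeq

Given a small $\rho$, set $\xi:=P\rho$ and $\bar\rho:=\Psi^{-1}(\xi)$. Then $\Psi(\rho)-\Psi(\bar\rho)=\mathcal M(\rho)$. By \eqref{weak}, $\|\rho-\bar\rho\|_{H^1}\leq C\|\mathcal M(\rho)\|_*$, and $\|\mathcal M\|_*\leq C\|\mathcal M(\rho)\|_*$ on the segment joining $\rho$ to $\bar\rho$. Therefore
\[
|\cJ(\rho)-\cJ(\bar\rho)|\leq C\|\mathcal M(\rho)\|_*^2 .
\]
The function $\Gamma:=\cJ\circ\Psi^{-1}$ is analytic near $0$ in the finite-dimensional space $Z$, and
\[
|\nabla\Gamma(\xi)|\leq C\|\mathcal M(\bar\rho)\|_*\leq C\|\mathcal M(\rho)\|_* .
\]
By \L ojasiewicz's inequality \cite{Lo}, there is $\vartheta\in(0,\frac12]$ such that $|\Gamma(\xi)-\Gamma(0)|^{1-\vartheta}\leq C|\nabla\Gamma(\xi)|$ near $0$. Since $\Gamma(\xi)=\cJ(\bar\rho)$ and $1/(1-\vartheta)\leq2$, the result follows.
\end{proof}

Since $G$ is stationary, $\rho(\cdot\,;0)=0$. On bounded sets of Lipschitz functions, convergence in $H^{-1}(\Sigma)$ is equivalent to uniform convergence. Hence, by Proposition~\ref{pr:local}(c), for all $k$ and $\eta>0$ there is $\sigma_k(\eta)>0$ such that
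\beq\label{smoothing}
\|\rho_0\|_{\Lip}\leq\delta,\quad\|\rho_0\|_{H^{-1}}\leq\sigma_k(\eta)\quad\Longrightarrow\quad\|\rho(t;\rho_0)\|_{C^k}\leq\eta\ \text{ for all }t\in[T/2,T].
\eeq

\begin{lemma}\label{lm:trap}
Fix $k\geq3$, $\vartheta\in(0,\frac12]$, $\Lambda>0$, and $\eta>0$ so small that $\|\rho\|_{C^k}\leq\eta$ implies $\|\rho\|_{\Lip}\leq\delta$. There is $\sigma>0$ with the following property. Let $\|\rho_0\|_{\Lip}\leq\delta$, $\|\rho_0\|_\infty\leq\sigma$ and $|J_*-J(G)|\leq\sigma$, and let $\rho$ be the maximal continuation of $\rho(\cdot\,;\rho_0)$. Assume that
\beq\label{hyp}
0\leq\cJ(\rho(t))-J_*\leq\Lambda\|\nabla\mu(\rho(t))\|_{L^2}^{1/(1-\vartheta)}
\eeq
for every $t\geq T/2$ such that $\|\rho\|_{C^k}\leq\eta$ on $[T/2,t]$.

Then $\rho$ is global, $\|\rho(t)\|_{C^k}\leq\eta$ for all $t\geq T/2$, and $\rho(t)$ converges in every $C^m$ to a limit $\rho_\infty$. The set $F_{\rho_\infty}$ is stationary and has energy $J_*$. The rate is exponential if $\vartheta=\frac12$ and algebraic otherwise, with an exponent independent of $m$ and $\rho_0$.
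\end{lemma}

\begin{proof}
Let $\eta'\leq\eta$, to be chosen. By \eqref{smoothing}, if $\sigma\leq\eta'$ is small, then $\|\rho\|_{C^k}\leq\eta'$ on $[T/2,T]$. Let $\bar t\geq T$ be the supremum of the times $t$ such that the solution exists and $\|\rho\|_{C^k}\leq\eta$ on $[T/2,t]$. Set $y(t):=\cJ(\rho(t))-J_*$. By \eqref{eqrho} and \eqref{dissipation},
\[
\|\pa_t\rho\|_{H^{-1}}\leq C\|\nabla\mu\|_{L^2},\qquad-y'\geq c\|\nabla\mu\|_{L^2}^2 .
\]
At the times in $[T/2,\bar t)$ at which $y>0$, \eqref{hyp} therefore gives
\[
-\frac d{dt}y^\vartheta\geq c\,y^{\vartheta-1}\|\nabla\mu\|_{L^2}^2\geq c\|\pa_t\rho\|_{H^{-1}}.
\]
If $y$ vanishes at some time, then $y$ and $\pa_t\rho$ vanish from that time up to $\bar t$. In either case
\beq\label{length}
\|\rho(t)-\rho(s)\|_{H^{-1}}\leq Cy(s)^\vartheta\qquad\text{for }T/2\leq s\leq t<\bar t .
\eeq
Since $y(T/2)\leq C\eta'$, we can choose $\eta'$ so that
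\[
\|\rho(t)\|_{H^{-1}}\leq C\eta'+C(\eta')^\vartheta\leq\sigma_k(\eta)\qquad\text{on }[T/2,\bar t).
\]
If $\bar t$ were finite, we could restart the flow at time $\bar t-T/2$. Proposition~\ref{pr:local}(d) and \eqref{smoothing} would then give $\|\rho\|_{C^k}\leq\eta$ on $[\bar t,\bar t+T/2]$, a contradiction. Thus $\bar t=\infty$.

Restarting at arbitrary times and using Proposition~\ref{pr:local}(b), we see that $\rho(t)$ is bounded in every $C^m$ for $t\geq T$. By \eqref{hyp}, $y'\leq-cy^{2-2\vartheta}$. So $y(t)\leq Ce^{-ct}$ if $\vartheta=\frac12$, and $y(t)\leq Ct^{-1/(1-2\vartheta)}$ otherwise. By \eqref{length}, $\rho(t)$ has a limit $\rho_\infty$ in $H^{-1}$. Interpolating with a sufficiently high norm, we get
\[
\|\rho(t)-\rho_\infty\|_{C^m}\leq C_m\|\rho(t)-\rho_\infty\|_{H^{-1}}^{1/2}\leq C_my(t)^{\vartheta/2}.
\]
Finally $\int_T^\infty\|\nabla\mu\|_{L^2}^2\,dt<\infty$, so $\nabla\mu(\rho_\infty)=0$.
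\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:stability}}]
We treat the three statements in turn.

\smallskip\noindent\textbf{Step 1.} \emph{(Strictly stable sets.)} By Lemma~\ref{lm:second}, $D^2\cJ(0)$ is a compact perturbation of a coercive form on $\tilde H^1$. Being positive, it is coercive. By the same lemma there is a ball $\mathcal V$ around $0$ in $C^{2+\alpha}$ such that
\[
D^2\cJ(\rho)[\psi,\psi]\geq c\|\psi\|_{H^1}^2\qquad\text{for all }\rho\in\mathcal V,\ \psi\in\tilde H^1 .
\]
As in the proof of Proposition~\ref{pr:LS}, the operator $\Pi D\mu(0):\tilde C^{2+\alpha}\to\tilde C^\alpha$ is Fredholm of index zero; this does not use the analyticity of $\vphi$. It is injective, hence invertible. By the implicit function theorem, for every small locally constant function $\lambda$ on $\Sigma$ there is $\rho^\lambda\in\lambda+\tilde C^{2+\alpha}$ with $\Pi\mu(\rho^\lambda)=0$ and $\|\rho^\lambda\|_{C^{2+\alpha}}\leq C\|\lambda\|_\infty$.

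Let $\rho\in\mathcal V$ be smooth, with $\rho-\Pi\rho=\lambda$. The functional $\cJ$ is uniformly convex on the segment from $\rho^\lambda$ to $\rho$, and its derivative along this segment vanishes at $\rho^\lambda$. Hence
\[
c\|\rho-\rho^\lambda\|_{H^1}^2\leq\cJ(\rho)-\cJ(\rho^\lambda)\leq\int_\Sigma\mu(\rho)(\rho-\rho^\lambda)\leq C\|\nabla\mu(\rho)\|_{L^2}\|\rho-\rho^\lambda\|_{H^1}.
\]
It follows that $0\leq\cJ(\rho)-\cJ(\rho^\lambda)\leq C\|\nabla\mu(\rho)\|_{L^2}^2$, and that $\rho=\rho^\lambda$ if $F_\rho$ is stationary. The flow preserves $\rho-\Pi\rho$. So (i) follows from Lemma~\ref{lm:trap} with $k=3$, $\vartheta=\frac12$, $\eta$ small, and $J_*=\cJ(\rho^\lambda)$ for $\lambda=\rho_0-\Pi\rho_0$.

\smallskip\noindent\textbf{Step 2.} \emph{(Local minimizers.)} Take $k$ from the definition of local minimizer, and let $\rho_0=\Pi\rho_0$. For every small $\eta$, minimality and Proposition~\ref{pr:LS} give \eqref{hyp} with $J_*=J(G)$. Lemma~\ref{lm:trap} yields global existence, convergence, and the bound $\|\rho(t)\|_{C^k}\leq\eta$ for $t\geq T/2$. For $t\leq T$ we have $\|\rho(t)\|_{\Lip}\leq K\|\rho_0\|_{\Lip}$ by Proposition~\ref{pr:local}(a). Since $\eta$ is arbitrary, $G$ is Lyapunov stable.

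\smallskip\noindent\textbf{Step 3.} \emph{(Instability.)} By Proposition~\ref{pr:local} and \eqref{smoothing}, we can fix $\eta\in(0,\delta]$ with the following property. A solution with $\rho=\Pi\rho$ and $\|\rho(t)\|_{\Lip}\leq\eta$ throughout the maximal interval of the flow is global, and for $t\geq T$ it lies in the neighborhood of Proposition~\ref{pr:LS}. For such a solution, \eqref{dissipation} and $J\geq0$ give times $t_j\to\infty$ with $\|\nabla\mu(\rho(t_j))\|_{L^2}\to0$. Then $\cJ(\rho(t_j))\to J(G)$ by Proposition~\ref{pr:LS}, and so $J(F_t)\geq J(G)$ for all $t>0$ by monotonicity.

If $G$ is not a local minimizer, there are smooth functions $\rho_0=\Pi\rho_0$, arbitrarily small in any given $C^k$, with $\cJ(\rho_0)<J(G)$. The functional $\cJ$ is continuous in $C^1$ by \eqref{korn}. By Theorem~\ref{th:existence}(ii), the corresponding flows thus have energy less than $J(G)$ for small $t$. So they cannot satisfy $\|\rho(t)\|_{\Lip}\leq\eta$ at all times.
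\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:alternative}}]
Suppose that $r_*(F_t)$ does not tend to zero. Then $T_{\max}=\infty$, and \eqref{common} holds for some $t_j\to\infty$. We may assume that $\rho_j$ converges uniformly to some $\bar\rho$. By Proposition~\ref{pr:local}(c) and (d), $F_{t_j+t}\to F_{\rho(t;\bar\rho)}$ smoothly for all small $t>0$. The limit flow has constant energy $J_*:=\lim_{t\to\infty}J(F_t)$. By \eqref{dissipation} it consists of a single smooth stationary set $G$, which we normalize and take as the new reference set.

Thus $F_{s_j}\to G$ smoothly for some $s_j\to\infty$. The volumes enclosed by the components of $\pa F_t$ do not depend on $t$, so they form a finite set of numbers. Hence $F_{s_j}$ and $G$ have the same volumes for large $j$. Moreover $J(F_t)\geq J_*=J(G)$ for all $t$. By Proposition~\ref{pr:LS}, the flow starting from $F_{s_j}$ satisfies the assumptions of Lemma~\ref{lm:trap} when $j$ is large. So $F_t$ converges at the stated rate, and its limit is $G$.
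\end{proof}

\section{Periodic graphs}\label{sec:graphs}

In the model for epitaxial films of \cite{FFLM2,FFLM3}, the solid occupies the region $\{0<x_n<h(x')\}$, where $h>0$ is $\ell$-periodic in each variable. The displacement $u$ is such that $u-e_0(x',0)$ is periodic and vanishes on $\{x_n=0\}$, where $e_0$ is the mismatch. The energy is computed on one period.

Here $F$ is the region above the graph in $(\R^{n-1}/\ell\mathbb Z^{n-1})\times(0,\infty)$, and $\pa_D\Om$ is replaced by $\{x_n=0\}$. After a dilation the period exceeds the diameter of all the balls used above, so the local arguments are unchanged. The global arguments in Proposition~\ref{pr:local} and Theorem~\ref{th:stability} use only three facts:
\begin{itemize}
\item $\Sigma$ is compact;
\item the difference of two equilibria is an admissible test function;
\item the coercivity estimate \eqref{korn} holds.
\end{itemize}
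The first two are clear in the periodic setting, and the third follows from Korn's inequality on a period cell. Hence every positive periodic profile of class $C^1$ generates a unique smooth solution for a short time, and Theorem~\ref{th:stability} remains valid.

A flat film $h\equiv\bar h$ has constant strain and is therefore stationary. If its second variation takes a negative value, it is not a local minimizer. We obtain the following statement.

\begin{theorem}
Let $n\geq2$ and $\bar h>0$. If the flat film $h\equiv\bar h$ is strictly stable, then the flow starting from any periodic profile $h_0$ with mean $\bar h$, with $\|\nabla h_0\|_\infty\leq\e_2$ and with $\|h_0-\bar h\|_{L^1}$ small, converges to $\bar h$ exponentially fast in every $C^k$. If $\vphi$ is analytic and the second variation takes a negative value on $\tilde H^1$, then the flat film is not Lyapunov stable.
\end{theorem}

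For $n=2$ and isotropic elasticity, the sign of the second variation of the flat film is computed in \cite{FM,Bo0}. The two cases above occur, respectively, when $\bar h$ is below and above the critical thickness $a_{\rm stable}(\ell)$ of \cite[Theorem~5.1]{FJM2}. For analytic $\vphi$ this threshold is therefore sharp for the nonlinear evolution.

\section{Appendix}

Estimates like that of Lemma~\ref{lm:linear} are well known, see \cite{CHN,CS}. We include a proof because we need the constants to be universal.

\begin{proof}[Proof of Lemma~\ref{lm:linear}]
\textbf{Step 1.} Consider first, on $\R^{n-1}$, a homogeneous fourth order operator $L_0$ with constant coefficients and symbol between $K^{-1}|\xi|^4$ and $K|\xi|^4$. The semigroup $e^{-tL_0}$ is the convolution with $t^{-(n-1)/4}p(t^{-1/4}\,\cdot\,)$, where $p$ is a Schwartz function with integral one and universally bounded seminorms. Letting one derivative fall on $\rho_0$ and the others on the kernel, we get
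\[
\|e^{-tL_0}\rho_0\|_{X_T}\leq K\|\rho_0\|_{\Lip}\qquad\text{for }T\leq1 .
\]

Let $v(t):=\int_0^te^{-(t-\tau)L_0}g(\tau)\,d\tau$, and let $(P_j)_{j\geq0}$ be the inhomogeneous Littlewood--Paley projections. Recall that $\|v\|_{C^s}$ is equivalent to $\sup_j2^{js}\|P_jv\|_\infty$ for noninteger $s>0$, see \cite[Chapter~2]{BCD}. Rescaling to the unit annulus and integrating by parts in the kernel, as in \cite[Lemma~2.4]{BCD}, gives
\[
\|e^{-tL_0}P_jg\|_\infty\leq Ke^{-2^{4j}t/K}\|P_jg\|_\infty\qquad\text{for }t\leq1 .
\]
Splitting the integral at $t/2$, we also have $\int_0^te^{-\lambda(t-\tau)}\tau^{-\theta}d\tau\leq K\lambda^{-1}t^{-\theta}$ for all $\lambda>0$. Therefore
\[
\|v(t)\|_{C^{4+\alpha}}\leq Kt^{-\theta}\|g\|_{Y_T}.
\]
The equation gives $\|\pa_tv\|_{Y_T}\leq K\|g\|_{Y_T}$, and hence $\|v(t)\|_{C^\alpha}\leq Kt^{1-\theta}\|g\|_{Y_T}$. Since $1=\theta\alpha+(1-\theta)(4+\alpha)$, interpolation yields
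\[
\|v(t)\|_{\Lip}\leq K\|v(t)\|_{C^\alpha}^\theta\|v(t)\|_{C^{4+\alpha}}^{1-\theta}\leq K\|g\|_{Y_T}.
\]
The continuity of the derivatives for $t>0$ follows by interpolation and from the equation. This proves existence and the estimate for $L_0$.

\smallskip\noindent\textbf{Step 2.} Take a maximal $\frac14$-separated set $\{x_i\}\subset\Sigma$ and a partition of unity $\{\chi_i\}$ subordinate to the balls $B_{1/2}(x_i)$. Take cut-off functions $\zeta_i$ equal to one on these balls and supported in $B_{3/4}(x_i)$. The overlap of the supports and the derivatives of these functions have universal bounds. Let $L_i$ be the principal part of $L$ in the chart $\Theta_{x_i}$, frozen at $x_i$. Let $\rho_i$ be the solution from Step 1 for $L_i$ with data $\chi_i\rho_0$ and $\chi_ig$. Then $\rho:=\sum_i\zeta_i\rho_i$ satisfies
\[
\|\rho\|_{X_T}\leq K\big(\|\rho_0\|_{\Lip}+\|g\|_{Y_T}\big),\qquad\rho(0)=\rho_0,\qquad\pa_t\rho+L\rho=g+\mathcal E(\rho_0,g),
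\]
where $\mathcal E(\rho_0,g):=\sum_i\big(L(\zeta_i\rho_i)-\zeta_iL_i\rho_i\big)$. The fourth order coefficients of $L-L_i$ have $C^\alpha$ norm at most $K\kappa$. The remaining terms are bounded in $C^\alpha$ by $K\|\rho_i(t)\|_{C^{3+\alpha}}\leq Kt^{1/4-\theta}\|\rho_i\|_{X_T}$. Hence
\[
\|\mathcal E(\rho_0,g)\|_{Y_T}\leq K(\kappa+T^{1/4})\big(\|\rho_0\|_{\Lip}+\|g\|_{Y_T}\big).
\]
Choose $\kappa$ and $T_0$ so that $K(\kappa+T_0^{1/4})\leq\frac12$. Since $\mathcal E$ is linear, the equation $\tilde g+\mathcal E(\rho_0,\tilde g)=g$ has a solution with $\|\tilde g\|_{Y_T}\leq2\|g\|_{Y_T}+\|\rho_0\|_{\Lip}$. The construction applied to $(\rho_0,\tilde g)$ gives the required solution.

Finally, a solution in $X_T$ with zero data satisfies $\frac d{dt}\|\rho\|_{L^2}^2\leq C\|\rho\|_{L^2}^2$ for $t>0$ by G\aa rding's inequality. By \eqref{trace} and Gronwall's lemma it vanishes.
\end{proof}

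\end{document}
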